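\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\title[Gradings on modular group algebras]
{Gradings and connected Hopf structures\\ on modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
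Let $k$ be a field of odd characteristic~$p$ and $G$ a finite $p$-group.
By theorems of Jennings and Quillen, the graded algebra associated to the
radical filtration of~$kG$ is a restricted enveloping algebra.
We prove that $kG$ is isomorphic to this graded algebra only if $G$ is abelian.
More generally, if $G$ is not abelian, then $kG$ has no $\Z$-grading with
one-dimensional component of degree zero, and it is not isomorphic to the
underlying algebra of any connected Hopf algebra.
In particular it is neither a restricted enveloping algebra nor the group algebra
of an infinitesimal group scheme.
When $k$ is algebraically closed and $p\geq 5$, we also show that the group algebra
of a finite solvable group admits a positive grading if and only if
the Sylow $p$-subgroups are abelian.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines, for odd~$p$, the finite $p$-groups~$G$ whose group algebra~$kG$
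over a field of characteristic~$p$ is isomorphic to the associated graded algebra
\[
\gr kG = \bigoplus_{n\geq 0} \, I^n/I^{n+1} ,
\]
where $I$ is the augmentation ideal.
Jennings~\cite{Je} described the powers of~$I$ in 1941, and Quillen~\cite{Qu1}
identified $\gr kG$ in 1968 with the restricted enveloping algebra of a restricted
Lie algebra built from~$G$. The two algebras are isomorphic when $G$ is abelian.
For $p=2$ they are also isomorphic for certain non-abelian groups,
such as the dihedral group of order~$8$.

The question is of interest for two reasons.

(a) Quillen's theorem is the usual bridge between $p$-groups and restricted
Lie algebras. It supplies invariants for the modular isomorphism problem~\cite{Ma}
and it serves to compare finite Chevalley groups with Frobenius kernels~\cite{LN}.
One would like to know when nothing is lost in crossing it, and more generally
when a $p$-group and an infinitesimal group scheme can have the same algebra.

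(b) Blocks with normal abelian defect group are graded, and Rouquier~\cite{Ro}
showed how to carry gradings along stable equivalences of Morita type.
Much less is known about gradings when the defect group is not abelian,
and the algebras of $p$-groups are the first case to consider.

The closest earlier results that we know of are the following.
Bogdanic~\cite{Bo} proved that $2$-blocks with quaternion defect group and one
simple module have no non-trivial grading, up to graded Morita equivalence.
For some groups one can tell $kG$ from $\gr kG$ by the Krull dimension of cohomology,
computed in~\cite{Qu2} and~\cite{FP}; for others this test gives nothing
(see Section~\ref{ex-cohom}).
In the opposite direction, the logarithm is available modulo~$I^p$,
a fact exploited recently by Tuzzolo~\cite{Tu}.
We have found no general answer in the literature.

Our main result (Theorem~\ref{main}) says that, for $p$ odd, each of the following
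properties of~$kG$ holds if and only if $G$ is abelian:
\begin{itemize}
\item being isomorphic to $\gr kG$;
\item being a restricted enveloping algebra;
\item carrying a connected Hopf algebra structure;
\item having a $\Z$-grading whose component of degree zero is~$k$.
\end{itemize}
No bound on the class or on the exponent of~$G$ is assumed.

The proof is governed by the elementary abelian normal subgroups of~$G$.
If one of them is not central, then a transfer argument shows that all derivations
of~$kG$ become diagonal in a certain quotient~$k[\Z/p]$.
If they are all central, then we descend along the upper central series to a group
of class two. There the commutator is an alternating bilinear form, and we use it
to construct a subspace of $k[G/G']$ that is preserved by all automorphisms of~$kG$,
including the infinitesimal ones.
The transfer computation is of the kind underlying Yoshida's theorem~\cite{Yo}.
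Derivations and transfer have also been combined by Zhang and Zhou~\cite{ZZ},
in order to recognize nilpotent blocks.

We then pass to solvable groups. If $k$ is algebraically closed, $p\geq 5$ and $G$ is solvable,
then $kG$ has a positive grading exactly when the Sylow $p$-subgroups of~$G$
are abelian (Theorem~\ref{solvable}). We also obtain, for every odd~$p$,
families of $p$-groups whose algebras have no non-trivial $\Z$-grading at all.

We do not classify the $2$-groups with graded group algebra.
For $p=3$ our result on solvable groups is proved only when the Sylow subgroup is normal.
Nothing here decides the modular isomorphism problem for odd primes.

Section~\ref{sec-sym} translates gradings and connected Hopf structures into group actions.
Section~\ref{sec-rigid} contains the transfer argument, and Section~\ref{sec-two}
treats groups of class two. The main theorem is proved in Section~\ref{sec-main}
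and extended to solvable groups in Section~\ref{sec-solv}.
Examples are collected in Section~\ref{sec-ex}.

\subsection*{Convention}
Except in Section~\ref{ex-two}, the prime~$p$ is odd.
The field~$k$ has characteristic~$p$, and it is algebraically closed unless we say otherwise.
Abstract groups denoted by $G$ are finite, and algebras denoted by~$A$ are finite-dimensional.

We write $\eps : kG\to k$ for the augmentation and $I$ for its kernel.
The centre of a group or of an algebra is denoted by~$Z(-)$, the derived subgroup
of~$G$ by~$G'$, and we put $[g,h]=g^{-1}h^{-1}gh$.
The quotient of~$A$ by the ideal generated by all $ab-ba$ is denoted by~$A^{\ab}$.

\section{Gradings and Hopf structures as symmetries}\label{sec-sym}

A grading and a connected Hopf structure both give rise to automorphisms of the algebra.
In this section we record these automorphisms in the form needed later.

\subsection{Gradings}\label{gradings}

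A $\Z$-grading $A=\bigoplus_n A_n$ defines automorphisms $\varphi_s$ ($s\in k^\times$)
by $\varphi_s(a)=s^n a$ for $a\in A_n$. In this way gradings correspond to
cocharacters of the linear algebraic group~$\Aut(A)$.
As $k$ is infinite, a subspace is graded if and only if it is stable under all~$\varphi_s$.
Hence every subspace stable under~$\Aut(A)$ is graded.

We call the grading \emph{positive} if $A_n=0$ for $n<0$ and $A_0$ is semisimple.
Equivalently, the cocharacter acts trivially on $A/\rad A$ and with strictly positive
weights on~$\rad A$. The algebra $\gr A=\bigoplus_n (\rad A)^n/(\rad A)^{n+1}$
is positively graded.

\subsection{Connected Hopf algebras}

A Hopf algebra is \emph{connected} if its coradical is~$k1$.
Restricted enveloping algebras are connected, and so are the group algebras
(or distribution algebras) of all infinitesimal group schemes.
We use three standard facts; see \cite[Chap.~5]{Mo} and \cite[Chap.~8]{Wa}.
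\begin{itemize}
\item A quotient Hopf algebra of a connected Hopf algebra is connected.
\item If $A$ is connected, then every linear form on~$A$ vanishing at~$1$
is nilpotent for the convolution product.
\item A commutative Hopf algebra~$R$ is connected if and only if the group scheme
$\Spec R$ is unipotent, that is, each of its non-zero representations has a non-zero
fixed vector. Closed subgroups of unipotent group schemes are unipotent.
\end{itemize}

Let $A$ be a local algebra and $\eps : A\to k$ its unique character.
Put $X(A)=\Spec A^{\ab}$. For a commutative $k$-algebra~$S$, the $S$-points of~$X(A)$
are the $S$-algebra homomorphisms $A\otimes S\to S$.
If a group scheme~$U$ acts on~$A$ by algebra automorphisms, we have the orbit map
\[
\omega : U\to X(A)\, , \qquad u\mapsto (\eps\otimes \id_S)\circ u \quad (u\in U(S)) \, .
\]

\begin{Def}
A local algebra~$A$ is \emph{unipotently homogeneous} if some finite unipotent
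group scheme acts on~$A$ by algebra automorphisms with faithfully flat orbit map.
\end{Def}

\begin{lem}\label{lem-hopf}
A local algebra~$A$ carrying a connected Hopf algebra structure is unipotently homogeneous.
\end{lem}

\begin{proof}
Let $\Delta$ be the coproduct; the counit is necessarily~$\eps$.
The kernel of the projection $q : A\to A^{\ab}$ is a Hopf ideal,
so $U=\Spec A^{\ab}$ is a finite unipotent group scheme.
The coaction $(\id\otimes q)\Delta$ makes $U$ act on~$A$ by algebra automorphisms.
Since $(\eps\otimes q)\Delta=q$, the orbit map is the identity of~$\Spec A^{\ab}$.
\end{proof}

The advantage of this weaker property is that it passes to a quotient
which need not inherit the Hopf structure.

\begin{lem}\label{lem-centre}
Let $A$ be a local algebra, and let $B$ be its quotient by the ideal generated by
$Z(A)\cap \rad A$.

(a) If $A$ has a $\Z$-grading with $A_0=k$, then $B$ has a $\Z$-grading with $B_0=k$.

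(b) If $A$ is unipotently homogeneous, then so is~$B$.
\end{lem}

\begin{proof}
(a) The ideal is stable under~$\Aut(A)$, hence graded.

(b) Let $U$ act on~$A$ as in the definition.
The closed subscheme $X(B)\subset X(A)$ consists of the characters that agree with~$\eps$ on~$Z(A)$.
Every $u\in U(S)$ preserves $Z(A)\otimes S$, which is the centre of~$A\otimes S$.
Thus $U$ acts on $\Spec Z(A)$, and $U_1=\omega^{-1}(X(B))$ is the stabilizer of the point~$\eps$.
In particular $U_1$ is a closed subgroup of~$U$, so it is unipotent.
It preserves $Z(A)\cap\rad A$ and therefore acts on~$B$.
The orbit map $U_1\to X(B)$ is a base change of~$\omega$, so it is faithfully flat.
\end{proof}

\section{Normal subgroups and derivations}\label{sec-rigid}

Here $G$ is an arbitrary finite group.
We show that a normal $p$-subgroup of exponent~$p$ and small class
restricts the derivations of~$kG$.

\subsection{A vanishing result for the transfer}

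Call a normal subgroup~$N$ of~$G$ \emph{admissible} if it is a $p$-group of exponent~$p$
and of nilpotency class at most~$p-2$.
Non-trivial elementary abelian normal $p$-subgroups are admissible, since $p$ is odd.

\begin{lem}\label{lem-transfer}
Let $N$ be an admissible subgroup of~$G$, and $H$ a subgroup of~$G$ not containing~$N$.
Then the corestriction $\Cor_H^G : \Hom(H,k)\to\Hom(G,k)$ is zero.
\end{lem}

\begin{proof}
A homomorphism from $G$ to the additive group of~$k$ is determined by its restriction
to a Sylow $p$-subgroup~$P$. By the double coset formula \cite[III.9.5]{Br},
the restriction of $\Cor_H^G(\chi)$ to~$P$ is a sum of corestrictions from subgroups
$P\cap gHg^{-1}$. None of these contains~$N$, whereas $P$ does.
We may therefore assume that $G$ is a $p$-group.

Put $K=HN$. Choose a maximal subgroup~$M$ of~$K$ containing~$H$, and an element
$v\in N$ outside~$M$. Then $M$ is normal of index~$p$ in $K=M\langle v\rangle$.
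Since $\Cor_H^G$ factors through $\Cor_M^K$, it is enough to prove that the transfer
$K\to M/M'M^p$ is trivial.

Write $M/M'M^p$ additively, and let $\sigma$ be its automorphism induced by conjugation by~$v$.
The transfer sends~$v$ to the class of $v^p=1$. It sends $m\in M$ to
\[
(1+\sigma+\cdots+\sigma^{p-1})(\overline m)=(\sigma-1)^{p-1}(\overline m) \, .
\]
This is the class of the iterated commutator $[m,v,\ldots,v]$ in which $v$ occurs $p-1$ times.
As $[m,v]$ and~$v$ belong to~$N$, this commutator lies in the $(p-1)$-st term
of the lower central series of~$N$, which is trivial.
\end{proof}

\subsection{Rigid characters}

By linear extension we identify $\Hom(G,k)$ with the space of linear forms~$\mu$
on~$kG$ such that
\begin{equation}\label{eps-der}
\mu(ab)=\mu(a)\,\eps(b)+\eps(a)\,\mu(b) \, .
\end{equation}
If $D$ is a derivation of~$kG$, then $\eps D$ is such a form.
Conversely, $\mu\in\Hom(G,k)$ defines a derivation~$t_\mu$ by
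$t_\mu(g)=\mu(g)\,g$ for $g\in G$, and $\eps t_\mu=\mu$.

\begin{Def}
A non-zero homomorphism $\lambda : G\to\F_p$ is a \emph{rigid character}
if it vanishes on the centralizer~$C_G(N)$ of some admissible subgroup~$N$.
\end{Def}

To such a~$\lambda$ we attach the surjective algebra homomorphism
\[
\pi : kG\to k[x]/(x^p-1)\, ,\qquad \pi(g)=x^{\lambda(g)} \, .
\]
We denote by~$\partial$ the derivation of $k[x]/(x^p-1)$ given by $\partial(x^i)=ix^i$.
Its eigenvalues are the elements of~$\F_p$.

\begin{prop}\label{prop-der}
Let $\lambda$ be a rigid character. For every derivation~$D$ of~$kG$ and every $g\in G$,
\[
\pi(D(g))=\eps(D(g))\,\pi(g) \, .
\]
In particular, $\pi D=\partial\pi$ whenever $\eps D=\lambda$.
\end{prop}

\begin{proof}
We use the usual decomposition of derivations along conjugacy classes (see~\cite{SW}).
The map $c(g)=D(g)g^{-1}$ is a $1$-cocycle of~$G$ with values in~$kG$,
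on which $G$ acts by conjugation. This module is the direct sum of the permutation
modules~$kY$, where $Y$ runs over the conjugacy classes. Write $c=\sum_Y c_Y$ accordingly.
Since $\lambda$ is constant on each class,
\begin{equation}\label{pi-c}
\pi(c(g))=\sum_Y\, \eps(c_Y(g))\,x^{\lambda(Y)} \, .
\end{equation}

Let $y\in Y$. Under Shapiro's isomorphism $H^1(G,kY)\cong\Hom(C_G(y),k)$, the map
$H^1(G,kY)\to H^1(G,k)=\Hom(G,k)$ induced by~$\eps$ is the corestriction \cite[III.9]{Br}.
Let $N$ be an admissible subgroup such that $\lambda$ vanishes on~$C_G(N)$.
If $\lambda(Y)\neq0$, then $y$ does not centralize~$N$, so $C_G(y)$ does not contain~$N$.
By Lemma~\ref{lem-transfer} we then have $\eps c_Y=0$.
Hence the right-hand side of~\eqref{pi-c} equals the scalar $\eps(c(g))=\eps(D(g))$.
\end{proof}

\subsection{Consequences}

\begin{coro}\label{coro-rational}
Let $\lambda$ be a rigid character and $\varphi$ an automorphism of~$kG$ such that
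$\eps\varphi=\eps$. Then $\lambda\varphi$ belongs to the finite set~$\Hom(G,\F_p)$.
\end{coro}

\begin{proof}
The form $\mu=\lambda\varphi$ satisfies~\eqref{eps-der}.
For the derivation $D=\varphi t_\mu\varphi^{-1}$ we have $\eps D=\mu\varphi^{-1}=\lambda$,
so $\pi D=\partial\pi$. If $g\in G$, then the unit $u=\varphi(g)$ satisfies $D(u)=\mu(g)u$.
Thus $\pi(u)$ is a non-zero eigenvector of~$\partial$ with eigenvalue~$\mu(g)$,
and $\mu(g)\in\F_p$.
\end{proof}

\begin{coro}\label{coro-graded}
Let $\lambda$ be a rigid character and $kG=\bigoplus_n A_n$ a $\Z$-grading for which
$I$ is graded. Then $\lambda(A_n)=0$ for all $n\neq0$, and $A_0$ is not semisimple.
In particular, $kG$ has no positive grading.
\end{coro}

\begin{proof}
Since $I$ is graded, $\eps\varphi_s=\eps$ for all~$s$.
Let $a\in A_n$ with $n\neq0$. By Corollary~\ref{coro-rational}, the function
$s\mapsto\lambda(\varphi_s(a))=s^n\lambda(a)$ takes finitely many values on~$k^\times$.
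Hence $\lambda(a)=0$.

It follows that $\lambda$ is non-zero on~$A_0$. It vanishes at~$1$ and on~$I^2$,
so the ideal $I\cap A_0$ of~$A_0$ differs from its square. Therefore $A_0$ is not semisimple.
Finally, $I$ is graded for any positive grading, because $\eps$ factors through~$kG/\rad kG$.
\end{proof}

\begin{coro}\label{coro-hopf}
If $G$ is a $p$-group having a rigid character~$\lambda$, then the algebra~$kG$ carries
no connected Hopf algebra structure.
\end{coro}

\begin{proof}
Suppose that $\Delta$ is the coproduct of such a structure. Its counit is~$\eps$,
since $kG$ is local. By~\eqref{eps-der} the map $D=(\id\otimes\lambda)\Delta$ is a derivation,
and $\eps D=\lambda$. We have $D^n=(\id\otimes\lambda^{*n})\Delta$, where $\lambda^{*n}$
is the $n$-th convolution power. As $\lambda(1)=0$, it follows that $D$ is nilpotent.
This contradicts $\pi D=\partial\pi$, because $\pi$ is surjective and $\partial$ is not nilpotent.
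\end{proof}

\section{Groups of class two}\label{sec-two}

A non-abelian $p$-group need not have a rigid character, so a second obstruction is needed.
In this section $G$ is a non-abelian $p$-group such that $G'\subset Z(G)$.

\subsection{The commutator form}

Put $A=kG$ and $\Gamma=G/G'$, so that $A^{\ab}=k\Gamma$.
We write $\overline g$ for the image of $g\in G$ in~$\Gamma$.
The vector space $E=k\otimes_{\Z}G'$ is non-zero, and
\[
b : \Gamma\times\Gamma\to E\, ,\qquad b(\overline g,\overline h)=1\otimes[g,h]
\]
is an alternating bilinear map whose values span~$E$. Its radical
\[
\Gamma_0=\{\gamma\in\Gamma \mid b(\gamma,\delta)=0 \text{ for all } \delta\in\Gamma\}
\]
is therefore a proper subgroup of~$\Gamma$. It contains $Z(G)/G'$.
Let $W\subset k\Gamma$ be the subspace spanned by the elements of~$\Gamma$ outside~$\Gamma_0$.
Then $W\neq0$ and
\begin{equation}\label{decomp}
k\Gamma=k\Gamma_0\oplus W \, .
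\end{equation}

Although $W$ is defined in terms of the group, it depends only on the algebra.

\begin{prop}\label{prop-W}
Let $S$ be a commutative $k$-algebra and $u$ an $S$-algebra automorphism of~$A\otimes S$.
Then the automorphism~$\overline u$ of $k\Gamma\otimes S$ induced by~$u$ preserves~$W\otimes S$.
\end{prop}

\begin{proof}
Let $J$ be the kernel of $A\to A^{\ab}$, and $\mathfrak a$ the augmentation ideal of~$kG'$.
Then $J=A\mathfrak a$. The algebra~$A$ is free over its central subalgebra~$kG'$,
and $\mathfrak a/\mathfrak a^2\cong E$. Hence the left $k\Gamma$-module $M=J/J^2$
is identified with $k\Gamma\otimes E$ by
\[
g(z-1)+J^2\;\longmapsto\;\overline g\otimes(1\otimes z)\qquad(g\in G,\ z\in G') \, .
\]
For $a,a'\in A$ let $\{a,a'\}$ be the class of $aa'-a'a$ in~$M$.
Since $gh-hg=hg([g,h]-1)$, we have
\begin{equation}\label{bracket}
\{g,h\}=\overline{gh}\otimes b(\overline g,\overline h)\qquad(g,h\in G) \, .
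\end{equation}

The conjugacy class of a non-central element~$y$ is a coset of the non-trivial subgroup
$[y,G]$ of~$G'$. Its class sum is thus a multiple of
$1+z+\cdots+z^{p-1}=(z-1)^{p-1}$ for some $z\in G'$ of order~$p$.
As $p\geq3$, this class sum lies in~$J^2$.
The centre~$Z(A)$ is spanned by~$Z(G)$ and by these class sums. It follows that
the image~$C$ of~$Z(A)$ in~$k\Gamma$ and the image~$M_0$ of $Z(A)\cap J$ in~$M$ are
\[
C=k[Z(G)/G']\qquad\text{and}\qquad M_0=C\otimes E \, .
\]

Let $F$ be the space of $k\Gamma$-linear maps $f : M\to k\Gamma$ such that $f(M_0)\subset C$.
Restriction to $1\otimes E$ identifies~$F$ with $\Hom_k(E,C)$. We claim that
\begin{equation}\label{W-intrinsic}
W=\operatorname{span}\,\bigl\{\, f(\{a,a'\}) \;\big|\; f\in F,\ a,a'\in A \,\bigr\} \, .
\end{equation}
Indeed, $b(\overline g,\overline h)=b(\overline{gh},\overline h)$, so
\eqref{bracket} is zero if $\overline{gh}\in\Gamma_0$. Since $CW\subset W$,
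the right-hand side of~\eqref{W-intrinsic} is contained in~$W$.
Conversely, let $\overline y\notin\Gamma_0$. Choose $h\in G$ and a linear form $\zeta$ on~$E$
with $\zeta(b(\overline y,\overline h))=1$. Then $f=\id\otimes\zeta$ belongs to~$F$
and $f(\{yh^{-1},h\})=\overline y$. This proves the claim.

Now $J\otimes S$ is the commutator ideal of $A\otimes S$, and $Z(A)\otimes S$ is its centre.
Both are preserved by~$u$. So $u$ induces a $\overline u$-semilinear bijection~$u_M$
of~$M\otimes S$; moreover $\overline u$ maps $C\otimes S$ onto itself
and $u_M$ maps $M_0\otimes S$ onto itself.
The module $F\otimes S$ consists of all $(k\Gamma\otimes S)$-linear maps
$M\otimes S\to k\Gamma\otimes S$ sending $M_0\otimes S$ into $C\otimes S$.
Therefore, if $f\in F$, then $f'=\overline u\,f\,u_M^{-1}$ belongs to~$F\otimes S$.
Extending the bracket $S$-bilinearly, we obtain
\[
\overline u\bigl(f(\{a,a'\})\bigr)=f'\bigl(\{u(a),u(a')\}\bigr)\in W\otimes S \, ,
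\]
and we conclude with~\eqref{W-intrinsic}.
\end{proof}

\subsection{Consequences}

\begin{coro}\label{coro-two}
Let $G$ be a non-abelian $p$-group of class two and $A=kG$.

(a) Every $\Z$-grading of~$A$ satisfies $\dim A_0\geq2$.

(b) The algebra~$A$ is not unipotently homogeneous.
\end{coro}

\begin{proof}
(a) The grading passes to~$k\Gamma$, and $W$ is graded by Proposition~\ref{prop-W}.
We have
\[
k\Gamma_0=\{a\in k\Gamma \mid aW\subset W\} \, .
\]
The inclusion from left to right is clear. If $a$ has a non-zero coefficient at some
$\gamma\notin\Gamma_0$, then $a\gamma^{-1}$ has a non-zero coefficient at~$1$,
so $aW\not\subset W$. Consequently $k\Gamma_0$ is a graded subalgebra, and its radical
generates a graded ideal of~$k\Gamma$. The quotient $B=k[\Gamma/\Gamma_0]$
is thus a graded quotient of~$A$.

The image~$\overline W$ of~$W$ in~$B$ is spanned by the non-trivial elements of~$\Gamma/\Gamma_0$.
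It is a graded hyperplane that does not contain $1\in B_0$.
Hence it contains~$B_n$ for all $n\neq0$.
On the other hand, the socle of~$B$ is the line spanned by the sum~$\nu$ of all elements
of~$\Gamma/\Gamma_0$, so $\nu$ is homogeneous. As $\nu\notin\overline W$, its degree is zero.
Since $\Gamma\neq\Gamma_0$, the elements $1$ and~$\nu$ are linearly independent,
and $\dim A_0\geq\dim B_0\geq2$.

(b) Suppose that a unipotent group scheme~$U$ acts on~$A$ with faithfully flat orbit map~$\omega$.
By Proposition~\ref{prop-W}, the space~$W$ is a non-zero subrepresentation of~$k\Gamma$.
It therefore contains a fixed vector $w\neq0$.
The function $\omega^*(w)$ on~$U$ is the constant~$\eps(w)$.
Since $\omega^*$ is injective, $w$ is a scalar. This contradicts~\eqref{decomp}.
\end{proof}

\section{The main theorem}\label{sec-main}

We now show that the two obstructions together cover all non-abelian $p$-groups.

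\subsection{$p$-central groups}

A $p$-group is \emph{$p$-central} if all its elements of order~$p$ are central.
We use the following theorem of Alperin~\cite{Al} (see also \cite[III.12.1]{Hu}):
if $p$ is odd and $V$ is maximal among the elementary abelian normal subgroups of
a $p$-group~$G$, then every element of order~$p$ of~$C_G(V)$ belongs to~$V$.

\begin{lem}\label{lem-dicho}
A $p$-group~$G$ without rigid characters is $p$-central.
\end{lem}

\begin{proof}
Let $V$ be as in Alperin's theorem. If $V$ were not central, then the non-trivial
$p$-group $G/C_G(V)$ would map onto~$\F_p$, giving a rigid character.
So $C_G(V)=G$, and all elements of order~$p$ lie in the central subgroup~$V$.
\end{proof}

The next lemma is classical (compare \cite[III.12]{Hu} and~\cite{Bu}). Its proof is short, so we give it.

\begin{lem}\label{lem-pcentral}
Let $G$ be a $p$-central $p$-group.

(a) If $g,h\in G$ and $[g^p,h]=1$, then $[g,h]^p=1$; in particular $[g,h]$ is central.

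(b) The group $G/Z(G)$ is $p$-central.

(c) Each non-central conjugacy class of~$G$ is stable under multiplication by
some central element of order~$p$.
\end{lem}

\begin{proof}
(a) We argue by induction on the order of $H=\langle g,h\rangle$, which we may assume non-cyclic.
A maximal subgroup of~$H$ containing~$g$ is normal, so it contains $g_1=h^{-1}gh$.
Thus $\langle g,g_1\rangle\neq H$. Moreover $g^p=g_1^p$ commutes with~$g_1$.
By induction $[g,g_1]$ is central and $[g,g_1]^p=1$.
As $p$ is odd, the $p$-th power map is then an endomorphism of $\langle g,g_1\rangle$, and
$[g,h]^p=(g^{-1}g_1)^p=g^{-p}g_1^p=1$.

(b) If $g^p\in Z(G)$, then by~(a) all commutators $[g,h]$ lie in~$Z(G)$.

(c) Let $y$ be non-central and let $g$ be an element that does not commute with~$y$.
After replacing~$g$ by a suitable power, we may assume that $g^p$ commutes with~$y$.
By~(a) the element $z=[y,g]$ is central of order~$p$, and $yz=g^{-1}yg$ is conjugate to~$y$.
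So the class of~$y$ is stable under multiplication by~$z$.
\end{proof}

\begin{lem}\label{lem-ideal}
If $G$ is a $p$-central $p$-group, then the quotient of~$kG$ by the ideal generated
by $Z(kG)\cap I$ is $k[G/Z(G)]$.
\end{lem}

\begin{proof}
The space $Z(kG)\cap I$ is spanned by the elements $z-1$ with $z\in Z(G)$
and by the sums of the non-central classes.
The former generate the kernel of $kG\to k[G/Z(G)]$.
The latter belong to this kernel by Lemma~\ref{lem-pcentral}\,(c).
\end{proof}

\subsection{Statement and proof}

\begin{thm}\label{main}
Let $k$ be any field of odd characteristic~$p$, and $G$ a finite $p$-group.
The following conditions are equivalent.

(a) The group~$G$ is abelian.

(b) The algebras $kG$ and $\gr kG$ are isomorphic.

(c) The algebra $kG$ is isomorphic to the restricted enveloping algebra of some
restricted Lie algebra.

(d) The algebra $kG$ carries a connected Hopf algebra structure.

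(e) The algebra $kG$ has a $\Z$-grading whose component of degree zero is~$k$.
\end{thm}

\begin{proof}
If $G$ is abelian, then $kG\cong k[y_1,\ldots,y_d]/(y_1^{q_1},\ldots,y_d^{q_d})$,
where $q_1,\ldots,q_d$ are the orders of its cyclic factors. So (a) implies~(b).
Condition~(b) implies~(c) by Quillen's theorem~\cite{Qu1}, and it clearly implies~(e).
Condition~(c) implies~(d).

It remains to exclude (d) and~(e) when $G$ is not abelian. Both conditions are preserved
by extension of scalars, so we may assume that $k$ is algebraically closed.

Suppose first that $G$ has a rigid character. Then (d) fails by Corollary~\ref{coro-hopf}.
The ideal $I=\rad kG$ is graded for every grading, so (e) fails by Corollary~\ref{coro-graded}.

Otherwise $G$ is $p$-central by Lemma~\ref{lem-dicho}. In view of Lemma~\ref{lem-hopf}
it suffices to prove the following claim: if $G$ is $p$-central and non-abelian, then
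$kG$ does not satisfy~(e) and is not unipotently homogeneous.
We use induction on the class~$c$ of~$G$. The case $c=2$ is Corollary~\ref{coro-two}.
If $c>2$, then $G/Z(G)$ has class $c-1$ and is $p$-central by Lemma~\ref{lem-pcentral}\,(b).
By Lemmas~\ref{lem-centre} and~\ref{lem-ideal}, either property of~$kG$
would be inherited by $k[G/Z(G)]$, contrary to the induction hypothesis.
\end{proof}

\begin{coro}
Let $k$ be any field of odd characteristic~$p$ and $G$ a finite group.
Then $kG$ is isomorphic, as an algebra, to the group algebra of an infinitesimal
group scheme if and only if $G$ is an abelian $p$-group.
\end{coro}

\begin{proof}
The group algebra of an infinitesimal group scheme is a connected Hopf algebra
whose dimension is a power of~$p$. Conversely, every finite-dimensional restricted
enveloping algebra is such a group algebra. Now apply Theorem~\ref{main}.
\end{proof}

\section{Solvable groups}\label{sec-solv}

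The results of Section~\ref{sec-rigid} on gradings hold for all finite groups.
Together with an averaging argument, they allow us to treat solvable groups.

\subsection{Descent of positive gradings}

\begin{lem}\label{lem-descent}
Assume that $kG$ has a positive grading, and let $H$ be a normal subgroup of~$G$.

(a) If the order of~$H$ is prime to~$p$, then $k[G/H]$ has a positive grading.

(b) If the index of~$H$ is a prime $\ell\neq p$, then $kH$ has a positive grading.
\end{lem}

\begin{proof}
(a) We have $k[G/H]\cong kGe$ for a central idempotent~$e$. The connected group~$k^\times$
fixes each of the finitely many central idempotents, so $e$ has degree zero.

(b) Choose a homomorphism $\theta : G\to k^\times$ with kernel~$H$.
The formula $\sigma(g)=\theta(g)g$ defines an automorphism of~$kG$ of order~$\ell$,
whose algebra of fixed points is~$kH$.
It is a semisimple element of the linear algebraic group~$\Aut(kG)$.
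By a theorem of Steinberg \cite[Theorem~7.5]{St}, it normalizes a maximal torus~$T$ of this group.

Call a cocharacter of~$T$ positive if the corresponding grading is.
Such a cocharacter~$\gamma$ exists, because maximal tori are conjugate.
By the description given in Section~\ref{gradings}, the set of positive cocharacters
of~$T$ is stable under addition and under conjugation by~$\sigma$.
Hence $\sum_{i=0}^{\ell-1}\sigma^i\gamma\sigma^{-i}$ is a positive cocharacter
commuting with~$\sigma$.

For the corresponding grading, $kH$ is a graded subalgebra, and its part of positive degree
is the nilpotent ideal $kH\cap\rad kG$. Since $H$ is normal, $\rad kH\subset\rad kG$.
So this ideal equals $\rad kH$, and the grading of~$kH$ is positive.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{solvable}
Let $k$ be algebraically closed of characteristic~$p$, and $G$ a finite solvable group.
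Assume that $p\geq5$, or that $p=3$ and $G$ has a normal Sylow $3$-subgroup.
The following conditions are equivalent.

(a) The Sylow $p$-subgroups of~$G$ are abelian.

(b) The algebras $kG$ and $\gr kG$ are isomorphic, where $\gr$ refers to the radical filtration.

(c) The algebra $kG$ has a positive grading.
\end{thm}

\begin{proof}
That (a) implies~(b) is known; here is the argument.
By K\"ulshammer~\cite{Ku}, a block of a $p$-solvable group with abelian defect group~$D$
is Morita equivalent to a twisted group algebra $k_\alpha[D\rtimes L]$,
where $L$ has order prime to~$p$ and $\alpha$ is a $2$-cocycle on~$L$.
Write $D$ as a product of $L$-stable homocyclic groups~$D_i$ \cite[Theorem~5.2.2]{Go},
of exponents~$q_i$. Choose an $L$-stable complement~$V_i$ of $(\rad kD_i)^2$ in $\rad kD_i$.
Counting dimensions, we see that $kD_i$ is the quotient of the symmetric algebra of~$V_i$
by the $q_i$-th powers of the elements of~$V_i$.
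Placing $k_\alpha L$ in degree~$0$ and the $V_i$ in degree~$1$, we obtain a positive grading
of $k_\alpha[D\rtimes L]$ generated in degrees $0$ and~$1$.
So this algebra is isomorphic to its associated graded algebra.
That property is preserved by Morita equivalence, since every idempotent of a matrix algebra
over a positively graded algebra is conjugate to one of degree zero.

Clearly (b) implies~(c). We prove that (c) implies~(a) by induction on the order of~$G$.
By Lemma~\ref{lem-descent} we may assume that $O_{p'}(G)=1$ and that $G$ has no quotient
of prime order different from~$p$. As $G$ is solvable, every non-trivial quotient
of~$G$ then maps onto~$\F_p$.

If $G$ is a $p$-group, it is abelian by Theorem~\ref{main}. Suppose that it is not a $p$-group.
Then its Sylow $p$-subgroups are not normal, so $p\geq5$.
By the Hall--Higman lemma \cite[Theorem~6.3.2]{Go}, the subgroup $O_p(G)$ contains its centralizer.
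By a theorem of Thompson \cite[Theorem~5.3.13]{Go}, it has a characteristic subgroup~$N$
of exponent~$p$ and class at most two, on which each of its non-trivial automorphisms
of order prime to~$p$ acts non-trivially.
Since $G$ has a non-trivial element of order prime to~$p$, we get $C_G(N)\neq G$.

The subgroup~$N$ is admissible because $2\leq p-2$, and $G/C_G(N)$ maps onto~$\F_p$.
Thus $G$ has a rigid character. By Corollary~\ref{coro-graded} this contradicts~(c).
\end{proof}

\section{Examples}\label{sec-ex}

We end with examples in which the conclusion of Theorem~\ref{main} can be strengthened,
and with others that show its limits.

\subsection{Group algebras without gradings}

\begin{prop}
Let $G$ be a $p$-group whose rigid characters span $\Hom(G,\F_p)$.
Then every $\Z$-grading of~$kG$ is concentrated in degree zero. This applies to

(i) the extraspecial groups of exponent~$p$;

(ii) the groups of upper unitriangular $n\times n$ matrices over~$\F_q$,
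where $n\geq3$ and $q$ is a power of~$p$;

(iii) the groups of exponent~$p$ and class at most $p-2$ such that $Z(G)\subset G'$.
\end{prop}

\begin{proof}
The rigid characters span $\Hom(G,k)$, which is the dual of~$I/I^2$.
By Corollary~\ref{coro-graded}, the graded space $I/I^2$ is concentrated in degree zero.
So $kG$ is generated by elements of degree zero.

In Case~(i), each non-central~$y$ gives an elementary abelian normal subgroup
$\langle y\rangle Z(G)$ with centralizer~$C_G(y)$, and every maximal subgroup of~$G$
is of the form~$C_G(y)$.

In Case~(ii), let $N_i$ ($1\leq i\leq n-1$) consist of the matrices whose off-diagonal
entries vanish outside the upper right block of size $i\times(n-i)$.
This subgroup is normal, elementary abelian and equal to its centralizer.
The space $\Hom(G,\F_p)$ is spanned by characters depending on a single entry $(j,j+1)$,
and such a character vanishes on~$N_i$ for any $i\neq j$.

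In Case~(iii), the group~$G$ is itself admissible, and all homomorphisms $G\to\F_p$ vanish on~$Z(G)$.
\end{proof}

\subsection{The wreath product $\Z/p\wr\Z/p$}

Its group algebra is the skew group algebra
\[
k[y_1,\ldots,y_p]/(y_1^p,\ldots,y_p^p)\rtimes\Z/p \, ,
\]
where $\Z/p$ permutes the variables cyclically.
Giving degree~$1$ to the~$y_i$ yields a grading in non-negative degrees whose component
of degree zero is~$k[\Z/p]$. Declaring the~$y_i$ primitive and the elements of~$\Z/p$ group-like
turns the same algebra into the group algebra of a finite group scheme which is not \'etale.
Thus the algebra of a non-abelian $p$-group can have non-trivial gradings,
and it can have Hopf structures with non-zero primitive elements.

\subsection{A group of order~$p^5$}\label{ex-cohom}

Let $G$ be generated by $g$ and~$h$, subject to the relations $g^{p^2}=h^{p^2}=[g,h]^p=1$
and to the condition that $[g,h]$ be central.
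It is $p$-central, so it has no rigid character.
Its Jennings Lie algebra has a basis $x$, $y$, $[x,y]$, $x^{[p]}$, $y^{[p]}$,
and the zeros of the $p$-map form the span of the last three vectors.
The $p$-rank of~$G$ is also~$3$. By \cite{Qu2} and~\cite{FP}, the cohomology rings
of $kG$ and $\gr kG$ both have Krull dimension~$3$.
The two algebras are nevertheless distinguished by Corollary~\ref{coro-two}.

\subsection{The prime~$2$}\label{ex-two}

Let $k$ have characteristic~$2$, and let $G$ be the dihedral group of order~$8$,
generated by two involutions $s$ and~$t$ with $(st)^2=(ts)^2$.
In terms of $x=s-1$ and $y=t-1$ the defining relations of~$kG$ become
\[
x^2=y^2=0\, ,\qquad xyxy=yxyx \, .
\]
They are homogeneous, so $kG\cong\gr kG$, and Conditions (b)--(e) of Theorem~\ref{main}
all hold for this non-abelian group. The assumption that $p$ is odd can therefore not be dropped.

\end{document}
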